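\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ind}{^{\mathrm{ind}}}
\newcommand{\gen}{^{\mathrm{gen}}}
\newcommand{\bulk}{^{\mathrm{bulk}}}
\newcommand{\AL}{\A_{\mathrm L}}
\newcommand{\AR}{\A_{\mathrm R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}[2]{{}_{#1}\cC_{#2}}
\newcommand{\MDN}{{}_M\Delta_N}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\DHR}{DHR}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
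\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Maximal 2D nets and the split property]{Maximal 2D rational conformal
nets and their boundary conditions: a proof by the split property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a completely rational chiral net $\A$. Bischoff, Kawahigashi and Longo
showed that the maximal local extensions of $\A\otimes\A$ on 2D Minkowski space
are labelled by the Morita classes of Q-systems in $\DHR(\A)$, and that the
members of a class label the boundary conditions. We give a direct proof. Its
main step interlaces three type I factors, provided by the split property, in
order to extend an isomorphism of bulk algebras up to the boundary. The full
center, the theorems of Kong and Runkel and modular invariance are not needed.

Separately, we show by a short computation with charged intertwiners that
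Rehren's $\alpha$-induction construction is the full center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In algebraic quantum field theory a model is a net of von Neumann algebras
indexed by spacetime regions. A conformal net on two-dimensional Minkowski space
describes a bulk theory. A net on the half-plane $x>0$ which is locally
isomorphic to it describes one of its boundary conditions. When the chiral
observables form a completely rational net $\A$, both kinds of nets can be
classified through the category $\DHR(\A)$ of superselection sectors.

This classification is the main result of Bischoff, Kawahigashi and Longo
\cite[Props.~6.7 and 6.11]{BKL}. Maximal local extensions
$\cB_2\supset\A\otimes\A$ correspond to Morita classes of irreducible Q-systems
in $\DHR(\A)$, and the boundary conditions of $\cB_2$ correspond to the members
of its class. Our aim is a simpler proof, see Thm.~\ref{thm:main}.

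Part of the picture is older. Longo and Rehren \cite{LR04,LR09} described the
maximal boundary nets as relative commutants $\cB(K)'\cap\cB(L)$ in a possibly
non-local chiral extension $\cB\supset\A$, and attached a bulk theory to each.
Carpi, Kawahigashi and Longo \cite{CKL} showed how to add a boundary to a bulk
theory. The hard remaining point is that two chiral extensions with the same
bulk theory have Morita equivalent Q-systems.

In \cite{BKL} this point is moved into category theory. The bulk Q-system is
Rehren's $\alpha$-induction construction \cite{Re00,LR04}. A graphical
calculation based on \cite{FFRS} identifies that with the full center, and then
the theorems of Kong and Runkel \cite{KR08,KR09} apply. The shortest substitute
for the last step known to us is \cite[Prop.~4.8]{DMNO} together with
\cite{Da}. It rests on the structure theory of Drinfeld centers, and it still
has to be matched with the boundary nets.

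We stay with the nets. Suppose that $\cB$ and $\cD$ have the same bulk theory,
so that their relative commutants can be identified. By the split property,
each of $\cB(L)$ and $\cD(L)$ is the tensor product of a type I factor with an
algebra $Q$ of bulk observables. Three such factorizations, taken alternately
from $\cB$ and $\cD$, show that one $Q$ serves for both. Hence $\cB(L)$ and
$\cD(L)$ are isomorphic by a map which is the identity near the endpoints of
$L$. Such a map is a Morita equivalence (Prop.~\ref{prop:key}).

Besides standard subfactor theory and a theorem of Tomiyama on type I algebras,
the classification by Morita classes then needs three published results, all of
them also used in \cite{BKL}. They are stated in Sec.~\ref{sec:facts}. Neither
$\alpha$-induction nor the $S$-matrix nor the Drinfeld center enters. To our
knowledge the interlacing argument is new. The lemmas around it are mostly known
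in some form; we name the sources and give short proofs. Gui \cite{Gu} has
recently proposed an analogue of Prop.~\ref{prop:key} for non-rational nets,
which we do not address.

The sections are arranged in the following way.

Sec.~\ref{sec:pre} fixes notation and proves two lemmas on factors.
Sec.~\ref{sec:morita} expresses Morita equivalence by isomorphisms of factors.

Sec.~\ref{sec:center} reproves the main technical result of \cite{BKL}, the
equality of Rehren's construction and the full center, without diagrams. It also
prepares the description of bulk theories by braided equivalences. Only that
description, item (6) of Thm.~\ref{thm:main}, depends on this section.

Sec.~\ref{sec:nets} contains the proof of the classification.

\section{Preliminaries}
\label{sec:pre}

\subsection{Q-systems and charged intertwiners}

Hilbert spaces are separable. Let $N$ be a type III factor and
$\cC\subset\End(N)$ a full, replete unitary fusion subcategory. We choose a set
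$\Delta$ of representatives of its irreducible sectors and put
$\dim\cC=\sum_{\lambda\in\Delta}(d\lambda)^2$. We write
$t\in\Hom(\rho,\sigma)$ if $t\rho(n)=\sigma(n)t$ for all $n$, and
$\rho\prec\sigma$ for a subobject.

We recall the following from \cite{LR95,BKLR15}. A Q-system
$\Theta=(\theta,w,x)$ in $\cC$ defines an \textbf{extension}
$\iota\colon N\to M$, where $M$ has finite-dimensional center. It has a
\textbf{generator} $v$: an isometry such that every element of $M$ is $nv$ for
a unique $n\in N$, and
\begin{equation}\label{eq:v}
  vn=\theta(n)v,\qquad v^2=xv,\qquad w^*v=(d\theta)^{-1/2},\qquad
  v^*=(d\theta)^{1/2}w^*x^*v .
\end{equation}
The conjugate of $\iota$ is $\bar\iota(nv)=\theta(n)x$. It satisfies
$\bar\iota\iota=\theta$ and $vm=\bar\iota(m)v$ for $m\in M$. We call $\Theta$
and $M$ \textbf{irreducible} if $N'\cap M=\CC$; then $[M:N]=d\theta$. Every
irreducible finite index inclusion with $\bar\iota\iota\in\cC$ arises in this
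way. A map is \textbf{over} $N$ if it fixes $N$ pointwise. Two Q-systems are
equivalent exactly when their extensions are isomorphic over $N$.

Uniqueness of the coefficient $n$ gives
\begin{equation}\label{eq:hom}
  \Hom(\iota\rho,\iota\sigma)=\Hom(\theta\rho,\sigma)\,v .
\end{equation}
The elements of $\Hom(\iota,\iota\rho)$ are the \textbf{charged intertwiners of
type} $\rho$. Bases of these spaces, for $\rho\in\Delta$, together form a basis
of $M$ as a left $N$-module.

\begin{lem}[cf.\ \cite{CGGH}]\label{lem:star}
An algebra isomorphism $f\colon M_1\to M_2$ over $N$ between irreducible
extensions is a $*$-isomorphism.
\end{lem}

\begin{proof}
Let $v$ be the generator of $M_1$, of type $\theta$, and let $H_i\subset M_i$ be
the space of charged intertwiners of type $\theta$. Then $f(H_1)=H_2$. By
irreducibility $\psi^*\psi'$ is a scalar product on $H_i$. In particular every
$\psi\in H_i$ is a multiple of an isometry, so its norm is its spectral radius,
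which $f$ preserves. Thus $f\colon H_1\to H_2$ is unitary. Now
$f(v^*)^*\in H_2$, and $f(v^*)f(\psi)=v^*\psi=f(v)^*f(\psi)$ for all
$\psi\in H_1$. Hence $f(v^*)=f(v)^*$, and $M_1=Nv$.
\end{proof}

\subsection{Type I tensor factors}

A type I subfactor $F$ of a factor $M$ always splits off:
$M=(F'\cap M)\otimes F$. By Tomiyama's theorem \cite{To}, the range of a
faithful normal conditional expectation on a type I algebra is of type I. The
next proof begins with an easy case of the splitting theorem of Ge and Kadison
\cite{GK}.

\begin{lem}\label{lem:typeI}
Let $Q_0\subset Q\subset M$ be factors with $M=Q_0\otimes F$ and $F$ of type I.
If there is a faithful normal conditional expectation $E\colon M\to Q$, then
$M=Q\otimes G$ for a type I factor $G$.
\end{lem}

\begin{proof}
Since $E$ is a $Q_0$-bimodule map, it sends $F=Q_0'\cap M$ onto $F_0=F\cap Q$,
and $Q=E(M)=Q_0\otimes F_0$. So $F_0$ is a factor, of type I by Tomiyama's
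theorem. Take $G=F_0'\cap F$.
\end{proof}

\section{Morita equivalence for subfactors}
\label{sec:morita}

Let $N\subset M$ be an irreducible extension. The subobjects of the morphisms
$\iota\rho$, $\rho\in\cC$, form a $\cC$-module category $\s MN$ under
composition. We write $\MDN$ for its set of irreducible sectors. Two irreducible
extensions, or their Q-systems, are \textbf{Morita equivalent} if their module
categories are equivalent. (The conjugate categories $\s NM$ are used in
\cite{BKL}, which gives the same relation.) The subobjects of the
$\iota\rho\bar\iota$ form the dual category $\s MM$, and $\Pic(\s MM)$ is its
group of sectors of automorphisms.

\begin{lem}[cf.\ \cite{Os}, {\cite[Sec.~3]{BKL}}]\label{lem:morita}
An irreducible extension $\tilde\iota\colon N\to\tilde M$ is Morita equivalent
to $M$ if and only if there is an isomorphism $\beta\colon\tilde M\to M$ with
$\beta\tilde\iota\in\s MN$. Up to isomorphism over $N$, such extensions
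correspond bijectively to $\MDN/\Pic(\s MM)$.
\end{lem}

\begin{proof}
Given $\beta$, the map $b\mapsto\beta b$ is a fully faithful module functor
$\s{\tilde M}N\to\s MN$. It is essentially surjective, because
$\beta\tilde\iota\prec\iota\lambda$ implies
$\iota\prec\beta\tilde\iota\bar\lambda$ by Frobenius reciprocity.

Conversely, a module equivalence sends $\tilde\iota$ to an irreducible
$a\in\s MN$. It gives bijections
$f\colon\Hom(\tilde\iota,\tilde\iota\rho)\to\Hom(a,a\rho)$ which are natural in
$\rho$ and respect the products $\psi\psi'=(\psi\times1)\circ\psi'$. So
$n\psi\mapsto a(n)f(\psi)$ is an algebra isomorphism $\tilde M\to M$, and
Lemma~\ref{lem:star} applies.

The Morita class therefore consists of the extensions $a\colon N\to M$ with
$a\in\s MN$ irreducible. Two of them, $a$ and $b$, are isomorphic over $N$
exactly when $b=\beta a$ for an automorphism $\beta$ of $M$. In that case
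$\beta\prec b\bar a$ belongs to $\s MM$.
\end{proof}

\section{Rehren's construction and the full center}
\label{sec:center}

In this section $\cC$ has a unitary braiding $\eps=\eps^+$, and $\overline\cC$
carries the opposite braiding $\eps^-(\lambda,\mu)=\eps(\mu,\lambda)^*$. The
\textbf{$\alpha$-induction} $\alpha^\pm_\lambda\in\End(M)$ extends $\lambda$ by
$\alpha^\pm_\lambda(v)=\eps^\pm(\lambda,\theta)^*v$, and $\alpha^\pm$ are tensor
functors \cite{LR95,BE}. For $t=nv\in\Hom(\iota\mu,\iota\lambda)$, naturality of
the braiding gives the familiar identity
\begin{equation}\label{eq:nat}
  \alpha^-_\nu(t)\,\eps(\mu,\nu)=\nu(n)\,\eps(\theta\mu,\nu)\,v
  =\eps(\lambda,\nu)\,t .
\end{equation}

We call a charged intertwiner $\psi$ of type $\xi$ \textbf{central} if
\begin{equation}\label{eq:central}
  \psi'\psi=\eps(\xi,\eta)\,\psi\psi'
\end{equation}
for all $\eta$ and all $\psi'$ of type $\eta$. It suffices to test generators,
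since the $\psi'$ satisfying \eqref{eq:central} are closed under products and
under left multiplication by intertwiners of $\cC$. The central charged
intertwiners span over $N$ the \textbf{left center} \cite{FFRS,BKLR15}. The
Q-system is \textbf{commutative} if $\eps(\theta,\theta)x=x$, that is, if every
charged intertwiner is central.

\subsection{Comparison of the two constructions}

Let $N\subset M$ be irreducible, with Q-system $\Theta$. We rewrite both
definitions in terms of charged intertwiners. For the full center this point of
view is taken from \cite{BKLR15,BKLR16}, and it is close to Davydov's universal
property \cite{Da}.

For $\lambda,\mu\in\Delta$ give $\Hom(\alpha^-_\mu,\alpha^+_\lambda)$ the scalar
product $\langle s,t\rangle=\Phi_\lambda(ts^*)$, where $\Phi_\lambda$ is the
standard left inverse of $\alpha^+_\lambda$. Let
$t_l\in\Hom(\alpha^-_{\mu_l},\alpha^+_{\lambda_l})$ run through orthonormal
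bases of all these spaces. \textbf{Rehren's Q-system} in
$\cC\boxtimes\overline\cC$ is given by
$\theta_M=\bigoplus_l\lambda_l\boxtimes\bar\mu_l$ and
\[
  x_M=\bigoplus_{l,m,n}\sum_{e,f}
  \sqrt{\frac{d\mu_l\,d\mu_m}{d\theta_M\,d\mu_n}}\;
  \big\langle t_n,\,e^*t_l\,\alpha^-_{\mu_l}(t_m)f\big\rangle\;e\otimes\bar f ,
\]
see \cite{Re00} and \cite[Def.~4.17]{BKL}. Here $e$ and $f$ run through
orthonormal bases of $\Hom(\lambda_n,\lambda_l\lambda_m)$ and
$\Hom(\mu_n,\mu_l\mu_m)$, and $\bar f\in\Hom(\bar\mu_n,\bar\mu_l\bar\mu_m)$ is
the conjugate of $f$. Let $\Psi(t_l)$ be $(d\theta_M/d\mu_l)^{1/2}$ times the
$l$-th component of the generator, and extend $\Psi$ linearly. For
$t\in\Hom(\alpha^-_\mu,\alpha^+_\lambda)$ and
$t'\in\Hom(\alpha^-_{\mu'},\alpha^+_{\lambda'})$, the second relation in
\eqref{eq:v} becomes
\begin{equation}\label{eq:rehren}
  \Psi(t)\Psi(t')=\sum_{e,f}(e\otimes\bar f)\,
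  \Psi\big(e^*t\,\alpha^-_\mu(t')f\big),
\end{equation}
where the isometries $e$ and $f$ decompose $\lambda\lambda'$ and $\mu\mu'$ into
irreducibles.

The case $M=N$ is the Longo--Rehren Q-system $\Theta_{\mathrm{LR}}$, which is
commutative \cite{LR95}. Its charged intertwiners $r_\mu=\Psi(1_\mu)$ have type
$\mu\boxtimes\bar\mu$ and satisfy
$r_\mu r_{\mu'}=\sum_{\nu,f}(f\otimes\bar f)\,r_\nu$, with
$f\in\Hom(\nu,\mu\mu')$.

The \textbf{full center} $Z(\Theta)$ is the left center of the braided product
of $\Theta_1=\Theta\boxtimes\id$ and $\Theta_2=\Theta_{\mathrm{LR}}$. This
product is defined by
$x=\theta_1(\eps(\theta_1,\theta_2))\,x_1\theta_1(x_2)$, which says that its
generator is $v_1v_2$ with $v_2v_1=\eps(\theta_1,\theta_2)v_1v_2$. Writing $m$
for $m\otimes1$, its extension is therefore
\[
  X=\bigoplus_{\mu\in\Delta}(M\otimes N)\,r_\mu,\qquad
  r_\mu m=\alpha^-_\mu(m)\,r_\mu\quad(m\in M).
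\]

\begin{prop}[{\cite[Prop.~4.18]{BKL}}]\label{prop:center}
Rehren's Q-system is equivalent to $Z(\Theta)$.
\end{prop}

\begin{proof}
For $\lambda,\mu\in\Delta$, the charged intertwiners of type
$\lambda\boxtimes\bar\mu$ in $X$ are the $tr_\mu$ with
$t\in\Hom(\iota\mu,\iota\lambda)$. We test \eqref{eq:central} on $r_\nu$ and on
$v$. For $\psi'=r_\nu$ it always holds: by commutativity of
$\Theta_{\mathrm{LR}}$ and \eqref{eq:nat},
\[
  r_\nu\,tr_\mu
  =\big(\alpha^-_\nu(t)\eps(\mu,\nu)\otimes\eps^-(\bar\mu,\bar\nu)\big)r_\mu r_\nu
  =\big(\eps(\lambda,\nu)\otimes\eps^-(\bar\mu,\bar\nu)\big)\,tr_\mu\,r_\nu .
\]
For $\psi'=v$ it reads $\alpha^+_\lambda(v)\,t=t\,\alpha^-_\mu(v)$. So $tr_\mu$
is central exactly when $t\in\Hom(\alpha^-_\mu,\alpha^+_\lambda)$. Inserting
$\sum_e ee^*=1$, we get
\[
  tr_\mu\,t'r_{\mu'}=t\,\alpha^-_\mu(t')\,r_\mu r_{\mu'}
  =\sum_{\nu,e,f}(e\otimes\bar f)\,\big(e^*t\,\alpha^-_\mu(t')f\big)\,r_\nu ,
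\]
which is \eqref{eq:rehren}. Thus $\Psi(t)\mapsto tr_\mu$ defines an algebra
isomorphism over $N\otimes N$ onto the left center. Both extensions are
irreducible, since $\Hom(\id_M,\id_M)=\CC$. Lemma~\ref{lem:star} ends the proof.
\end{proof}

\subsection{Commutative Q-systems and braided equivalences}

Let $\cC_i\subset\End(N_i)$, $i=1,2$, be braided. Consider an irreducible
extension $N_1\otimes N_2\subset X$ with a commutative Q-system $(\theta,w,x)$
in $\cC_1\boxtimes\overline{\cC_2}$. We call it \textbf{reduced} if
$N_2'\cap X=N_1$ and $N_1'\cap X=N_2$. Equivalently, $\theta$ contains no
non-trivial irreducible of the form $\sigma\boxtimes\id$ or $\id\boxtimes\tau$.
The next statement is known \cite{Re00b,KL}, \cite[Thm.~3.6]{DNO}, and we prove
it for completeness.

\begin{prop}\label{prop:reduced}
Reduced extensions of index $(\dim\cC_1\dim\cC_2)^{1/2}$ correspond bijectively
to unitary braided equivalences $\phi\colon\cC_1\to\cC_2$, both taken up to
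isomorphism.
\end{prop}

\begin{proof}
For $t=nv\in\Hom(\iota\xi,\iota\eta)$, commutativity gives
\[
  \alpha^-_\eta(v)\,t=n\,\theta(\eps(\theta,\xi))\,\eps(\theta,\theta)\,xv
  =t\,\alpha^-_\xi(v).
\]
So the spaces $\Hom(\iota\xi,\iota\eta)$ are the morphisms of a tensor category
$\cE$, with $t\times s=t\,\alpha^-_\xi(s)=\alpha^-_\eta(s)\,t$. We write
$\sigma$ for $\sigma\boxtimes\id$ and $\tau$ for $\id\boxtimes\tau$.

If $X$ is reduced, Frobenius reciprocity shows that $\cC_1$ and $\cC_2$ are full
in $\cE$. It also shows that an irreducible $\sigma\boxtimes\bar\tau$ occurs in
$\theta$ once if $\sigma\cong\tau$ in $\cE$, and otherwise not at all. Hence
$d\theta=\sum(d\sigma)^2=\sum(d\tau)^2$, summed over the sectors which have such
a partner. The index condition thus says that all sectors have one.

Choose unitaries $u_\sigma\colon\phi(\sigma)\to\sigma$ in $\cE$ with
$\phi(\sigma)\in\cC_2$. They make $\phi$ a unitary tensor equivalence, unique up
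to isomorphism, with tensor structure
$J=u_{\sigma\sigma'}^*(u_\sigma\times u_{\sigma'})$. Put $\tau=\phi(\sigma)$ and
$\tau'=\phi(\sigma')$, and let $\eps_i$ be the braiding of $\cC_i$. Applying
\eqref{eq:nat} to $t=u_{\sigma'}$, with $\nu=\tau$ and with $\nu=\sigma$, gives
\[
  u_\sigma\times u_{\sigma'}=u_\sigma u_{\sigma'}\,\eps_2(\tau,\tau')
  =\eps_1(\sigma',\sigma)\,u_{\sigma'}u_\sigma .
\]
Therefore $\eps_1(\sigma',\sigma)(u_{\sigma'}\times u_\sigma)
=(u_\sigma\times u_{\sigma'})\,\eps_2(\tau',\tau)$, so $\phi$ is braided.

The charged intertwiners of type $\sigma\boxtimes\kappa$ are the $u_\sigma s$
with $s\in\Hom(\id,\tau\kappa)\subset N_2$. They multiply by
$u_\sigma s\,u_{\sigma'}s'
=u_{\sigma\sigma'}\,J\,\eps_2(\tau,\tau')^*\,\tau'(s)s'$. By
Lemma~\ref{lem:star}, $\phi$ determines $X$. Finally, the Longo--Rehren
extension for $\cC_2$ is reduced of index $\dim\cC_2$, so it yields an
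autoequivalence $\phi_0$. Transporting its Q-system along
$\phi^{-1}\phi_0\boxtimes\id$ realizes any given $\phi$.
\end{proof}

\section{Conformal nets}
\label{sec:nets}

Let $\A$ be a local M\"obius covariant net on $S^1=\RR\cup\{\infty\}$ which is
\textbf{completely rational}: split, strongly additive and of finite
two-interval index $\mu_\A$. Its DHR endomorphisms of finite dimension localized
in an interval $L$ form a full subcategory $\DHR^L(\A)\subset\End(\A(L))$. On
Minkowski space we have the net $\A_2(I\times J)=\A(I)\otimes\A(J)$, with DHR
category $\DHR(\A)\boxtimes\overline{\DHR(\A)}$.

Let $\cK_+$ be the set of double cones with closure in the open half-plane
$\MM_+$. They have the form $O=I\times J$, where $I<J$ have disjoint closures.
We write $K$ for the gap between $I$ and $J$, and $L$ for the interval made up
of $I$, $K$ and $J$. Likewise $I_1,K_1,J_1,L_1$ belong to $O_1$, and so on. By
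the split property we identify $\A_2(O)$ with $\A_+(O)=\A(I)\vee\A(J)$.

\subsection{Extensions and boundary nets}
\label{sec:facts}

We rely on the following three results.

\smallskip
\noindent\textbf{(A) The two-interval inclusion} \cite{KLM}. Let four points
cut $S^1$ into consecutive intervals $E_1,\dots,E_4$. Then
$\A(E_1)\vee\A(E_3)\subset(\A(E_2)\vee\A(E_4))'$ is an irreducible subfactor of
index $\mu_\A=\dim\DHR(\A)$. Each element of the larger algebra is uniquely
$\sum_{\lambda\in\Delta}p_\lambda r_\lambda$ with $p_\lambda$ in the smaller
one. Here $r_\lambda$ is a charged intertwiner of type $\lambda\bar\lambda$,
with $\lambda$ localized in $E_1$ and $\bar\lambda$ in $E_3$.

\smallskip
\noindent\textbf{(B) Extensions of nets} \cite{LR95,KL,BKLR15}. A Q-system in
$\DHR(\A)$ with generator $v$ defines a \textbf{chiral extension}
$\cB\supset\A$. This is a covariant net on $\RR$, possibly non-local, such that
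$\cB(I)$ commutes with $\A(I')$. It is given by $\cB(I)=\A(I)\,uv$, where $u$ is
any unitary transporting $\theta$ to $I$. Every irreducible chiral extension is
of this form. The same holds for extensions of a tensor product of two
completely rational nets on Minkowski space. An extension is local if and only
if its Q-system is commutative, and for this it suffices that the algebras of
one pair of spacelike regions commute.

\smallskip
\noindent\textbf{(C) Boundary nets} \cite[Def.~2.2, Props.~2.5 and 2.9]{LR04}.
If $\cB$ is an irreducible chiral extension, then
\[
  \cB\ind(O)=\cB(K)'\cap\cB(L)
\]
is a boundary net, in particular a local covariant extension of $\A_+$ on
$\MM_+$. If $\cB_+$ is any boundary net, then
$\cB_+\gen(L)=\bigvee_{L_1\subset L}\cB_+(O_1)$ is an irreducible chiral
extension. One has $(\cB\ind)\gen=\cB$ and $\cB_+\subset(\cB_+\gen)\ind$.

\smallskip
We note three immediate consequences of (B) and \eqref{eq:hom}. First,
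$\cB(I_2)=\A(I_2)\vee\cB(I_1)$ for $I_1\subset I_2$. Second,
\begin{equation}\label{eq:loc}
  \Hom(\iota\rho,\iota\sigma)\subset\cB(I)
  \quad\text{if $\rho$ and $\sigma$ are localized in $I$.}
\end{equation}
Third, a homomorphism over $\A_2(O)$ between the algebras that two extensions
assign to $O$ extends uniquely to the nets, since it is given by a DHR
intertwiner between their Q-systems.

Let $\cB_2\supset\A_2$ be a local irreducible extension. It is \textbf{maximal}
if it is not properly contained in another one. A \textbf{boundary condition} of
$\cB_2$ is a unitary equivalence class of boundary nets $\cB_+$ which admit
isomorphisms $\Phi_O\colon\cB_2(O)\to\cB_+(O)$ over $\A_+(O)$, $O\in\cK_+$,
compatible with inclusions and with the local action of the diagonal M\"obius
group.

Finally, let $\xi=\sum_i\Ad W_i\circ(\lambda_i\otimes\nu_i)$ be a DHR
endomorphism of $\A_2$ localized in $O\in\cK_+$, with $W_i\in\A_+(O)$. Then
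$T\xi=\sum_i\Ad W_i\circ\lambda_i\nu_i$ belongs to $\DHR^L(\A)$. It has the
same dimension as $\xi$, agrees with $\xi$ on $\A_+(O)$ and is trivial on
$\A(K)$. By strong additivity, $\Hom(\xi,\eta)\subset\Hom(T\xi,T\eta)$.

\subsection{From chiral extensions to 2D nets}

Let $\cB$ be an irreducible chiral extension with Q-system $(\theta,w,x)$. The
results of this subsection go back to \cite{LR04,LR09}.

\begin{lem}\label{lem:split}
If $K\Subset L$, then $\cB(K)\vee\cB(L)'$ is naturally isomorphic to
$\cB(K)\otimes\cB(L)'$, and there is a type I factor between $\cB(K)$ and
$\cB(L)$.
\end{lem}

\begin{proof}
There is a type I factor between $\A(K)$ and $\A(L)\subset\cB(L)$, so
multiplication is normal on $\A(K)\otimes\cB(L)'$. Let $v$ be the generator of
$\cB(K)$. For $m\in\cB(K)$ and $m'\in\cB(L)'$ we have
$mm'=v^*\,\bar\iota(m)\,m'\,v$ with $\bar\iota(m)\in\A(K)$. So multiplication
is normal on $\cB(K)\otimes\cB(L)'$ as well. This isomorphism of type III
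factors is spatial, which gives the type I factor.
\end{proof}

\begin{lem}\label{lem:bulk}
Let $O\in\cK_+$. There are a local irreducible extension $\cB_2\supset\A_2$ of
index $\mu_\A$ and an isomorphism $\Phi\colon\cB_2(O)\to\cB\ind(O)$ over
$\A_+(O)$ which maps $\cB_2(O_1)$ onto $\cB\ind(O_1)$ for all $O_1\subset O$.
\end{lem}

\begin{proof}
Consider
\[
  P=\A_+(O)\ \subset\ R=\cB(K)'\cap\cB(L)\ \subset\ \hat R=\A(K)'\cap\cB(L).
\]
By strong additivity $P'\cap\hat R=\A(L)'\cap\cB(L)=\CC$. Take the generator $v$
in $\cB(I)$. It commutes with $\A(K)$, so $\hat R=(\A(K)'\cap\A(L))\,v$. By (A),
$P\subset\hat R$ has finite index and has the basis $r_\lambda v$ over $P$. Its
dual canonical endomorphism is therefore
$\bigoplus_\lambda\lambda\theta\boxtimes\bar\lambda$, and
$[\hat R:P]=\mu_\A\,d\theta$. Passing to commutants, Lemma~\ref{lem:split} gives
\[
  [\hat R:R]=[\cB(K)\otimes\cB(L)':\A(K)\otimes\cB(L)']=d\theta .
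\]
Hence $[R:P]=\mu_\A$, for every $O$. The dual canonical endomorphism of
$P\subset R$ is contained in that of $P\subset\hat R$, so it is a DHR
endomorphism of $\A_2$. Now (B) provides an extension $\cB_2$ and an isomorphism
$\Phi\colon\cB_2(O)\to R$ over $P$.

Let $V$ be the generator of $\cB_2(O_1)$, of type $\xi$. Since $\Phi(V)$
commutes with $\A(K)$, it is a charged intertwiner of type $T\xi$ for
$\A(L)\subset\cB(L)$. So it lies in $\cB(L_1)$ by \eqref{eq:loc}, and it
commutes with $\A(K_1)\vee\cB(K)=\cB(K_1)$. Thus
$\Phi(\cB_2(O_1))\subset\cB\ind(O_1)$, with equality because the indices agree.
Since $\cB\ind$ is local, so is $\cB_2$, by (B).
\end{proof}

\begin{lem}\label{lem:global}
The net $\cB\ind$ is a boundary condition of $\cB_2$. In particular $\cB_2$
does not depend on $O$; we denote it by $\cB\bulk$.
\end{lem}

\begin{proof}
Keep $\cB_2$ fixed and let $O$ vary. Let $S(O)$ be the set of isomorphisms
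$\cB_2(O)\to\cB\ind(O)$ over $\A_+(O)$. It is finite, because the automorphisms
of $\cB_2(O)$ over $\A_2(O)$ are mutually inequivalent subobjects of the
canonical endomorphism. By Lemma~\ref{lem:bulk}, inside any $O$ the net
$\cB\ind$ is isomorphic to an extension of $\A_2$. So for $O_1\subset O$,
restriction is a bijection $S(O)\to S(O_1)$ by the third consequence of (B).
The sets $S(O)$ thus define a non-empty covering of $\MM_+$. As $\MM_+$ is
simply connected, it has a section, that is, a compatible family $\Phi_O$.

Let $g_t$ be a path of M\"obius transformations starting at the identity, with
$g_tO\in\cK_+$. Then
$\Ad U_\cB(g_t)^*\circ\Phi_{g_tO}\circ\Ad U_{\cB_2}(g_t,g_t)$ lies in $S(O)$.
It is pointwise weakly continuous in $t$, since locally $\Phi_{g_tO}$ is the
restriction of one normal map. So it is constant, which is covariance.
\end{proof}

\subsection{From 2D nets to chiral extensions}

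The next lemma is the construction of \cite{CKL} written with Q-systems,
cf.\ \cite[Sec.~6.6]{BKL}.

\begin{lem}\label{lem:add}
Every local irreducible extension $\cB_2\supset\A_2$ embeds over $\A_2$ into
$\cB\bulk$ for some irreducible chiral extension $\cB$.
\end{lem}

\begin{proof}
Choose $O,O_1\subset O_0$ in $\cK_+$ with $L_1\subset K$, so that $O_1$ is
spacelike to $O$. Let $(\xi,w,x)$ be the Q-system of $\cB_2(O)$, with generator
$V$. Then $(T\xi,w,x)$ is a Q-system in $\DHR^L(\A)$. Let $\tilde\cB$ be its
chiral extension, with generator $v$. By \eqref{eq:v}, $j(pV)=pv$ is a
$*$-homomorphism $\cB_2(O_0)\to\tilde\cB(L_0)$.

Let $u\in\A_+(O_0)$ transport $\xi$ to $O_1$. It transports $T\xi$ into $K$, so
$\tilde\cB(K)=\A(K)\,uv$. Now $v$ commutes with $\A(K)$, and it commutes with
$uv=j(uV)$ because $\cB_2$ is local. Hence
\[
  j(\cB_2(O))\subset\tilde\cB(K)'\cap\tilde\cB(L).
\]
The finite-dimensional algebra $\A(L)'\cap\tilde\cB(L)$ lies in $\tilde\cB(K)$
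by \eqref{eq:loc}. So it commutes with $v$ and is central. If $e$ is one of its
minimal projections, then $\cB=e\tilde\cB$ is an irreducible chiral extension,
and $e\,j(\cdot)$ embeds the factor $\cB_2(O)$ into
$\cB\ind(O)\cong\cB\bulk(O)$. This embedding extends to the nets.
\end{proof}

\subsection{The bulk determines the Morita class}

\begin{lem}\label{lem:dhr}
Let $\rho$ be a unital endomorphism of $\A(L)$ which fixes $\A(I)\vee\A(J)$
pointwise. Then $\Hom(\lambda,\rho)\neq0$ for some $\lambda\in\DHR^L(\A)$.
\end{lem}

\begin{proof}
Strong additivity and Haag duality give $\rho(\A(K))\subset\A(K)$. Since $\A(L)$
is of type III, $\rho=\Ad U$ for a unitary $U$ on the vacuum Hilbert space. It
commutes with $\A(I)\vee\A(J)$. By (A) we have $U=\sum p_\lambda r_\lambda$,
with $p_\lambda\in\A(K)\vee\A(L')\cong\A(K)\otimes\A(L')$ and $\lambda$
localized in $K$. Comparing coefficients in $Un=\rho(n)U$ gives
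$p_\lambda\lambda(n)=\rho(n)p_\lambda$ for $n\in\A(K)$. Slicing a non-zero
$p_\lambda$ with a suitable normal functional on $\A(L')$, we obtain
$0\neq t\in\A(K)$ with $t\lambda(n)=\rho(n)t$ for $n\in\A(K)$. This relation is
trivially true on $\A(I)\vee\A(J)$, so it holds on $\A(L)$.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:key}
Two irreducible chiral extensions $\cB$ and $\cD$ are Morita equivalent if and
only if $\cB\bulk$ and $\cD\bulk$ are isomorphic over $\A_2$.
\end{prop}

\begin{proof}
Fix $O\in\cK_+$, localize both Q-systems in $K$, and let
$\iota\colon\A(L)\to\cB(L)$ be the inclusion.

Suppose that $\cB\bulk\cong\cD\bulk$. Choose
$K=K_0\Subset K_1\Subset K_2\Subset K_3\Subset L$, and let $O_j\subset O$ be the
double cone given by $K_j\Subset L$. By Lemma~\ref{lem:bulk} we may identify
\[
  R_j:=\cB(K_j)'\cap\cB(L)=\cD(K_j)'\cap\cD(L),\qquad j=0,\dots,3,
\]
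over $\A_+$ and compatibly with inclusions. By Lemma~\ref{lem:split} there are
type I factors
\[
  \cB(K_0)\subset F_1\subset\cB(K_1),\qquad
  \cD(K_1)\subset F_2\subset\cD(K_2),\qquad
  \cB(K_2)\subset F_3\subset\cB(K_3).
\]
They split off,
\[
  \cB(L)=Q_1\otimes F_1=Q_3\otimes F_3,\qquad \cD(L)=Q_2\otimes F_2,
\]
and their relative commutants $Q_j$ interlace:
\[
  R_3\subset Q_3\subset R_2\subset Q_2\subset R_1\subset Q_1\subset R_0 .
\]
Faithful normal states on $F_1$ and $F_2$ give conditional expectations
$\cB(L)\to Q_1$ and $\cD(L)\to Q_2$. Since $Q_2\subset Q_1\subset\cD(L)$, they
compose to a faithful normal conditional expectation $\cB(L)\to Q_2$.
Lemma~\ref{lem:typeI}, applied to $Q_3\subset Q_2\subset\cB(L)$, yields
\[
  \cB(L)=Q_2\otimes G
\]
with a type I factor $G\supset F_1$. Both $G$ and $F_2$ are infinite, hence
isomorphic. So there is an isomorphism $\beta\colon\cD(L)\to\cB(L)$ which is the
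identity on $Q_2\supset\A_+(O_2)$.

Let $a$ be the restriction of $\beta$ to $\A(L)$; it is irreducible. The
endomorphism $\bar\iota a$ fixes $\A_+(O_2)$, so Lemma~\ref{lem:dhr} gives a DHR
endomorphism $\lambda$ with $\Hom(\lambda,\bar\iota a)\neq0$. By Frobenius
reciprocity $a\prec\iota\lambda$. Lemma~\ref{lem:morita} shows that $\cB$ and
$\cD$ are Morita equivalent.

The converse is essentially in \cite{LR04}. Let
$\beta\colon\cD(L)\to\cB(L)$ be an isomorphism whose restriction $a$ to $\A(L)$
satisfies $a\prec\iota\lambda$. Localize $\lambda$ in $K$. By \eqref{eq:loc} the
projection onto $a$ lies in $\cB(K)$. After changing $\beta$ by an inner
automorphism, we thus have $a=s^*\lambda(\cdot)s$ for an isometry $s\in\cB(K)$.
Then $\beta$ fixes $\A_+(O)$ and maps $\A(K)$ into $\cB(K)$. It maps the
generator of $\cD(K)$, of type $\theta'$, into
\[
  \Hom(a,a\theta')=s^*\Hom(\iota\lambda,\iota\lambda\theta')\,s\subset\cB(K).
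\]
So $\beta(\cD(K))\subset\cB(K)$, and $\beta(\cD\ind(O))\supset\cB\ind(O)$. Both
algebras have index $\mu_\A$ over $\A_+(O)$, so they are equal. Hence
$\cD\bulk\cong\cB\bulk$.
\end{proof}

\subsection{Maximal 2D nets and their boundary conditions}

Put $N=\A(L)$ and $\cC=\DHR^L(\A)$.

\begin{thm}[{\cite[Props.~6.7 and 6.11]{BKL}}]\label{thm:main}
Let $\A$ be completely rational. The following sets are in bijection, and the
map from \textup{(3)} to \textup{(1)} is $\cB\mapsto\cB\bulk$.
\begin{enumerate}
\item Maximal local irreducible extensions $\cB_2\supset\A_2$, modulo unitary
  equivalence.
\item Commutative irreducible Q-systems of dimension $\mu_\A$ in
  $\cC\boxtimes\overline\cC$, modulo equivalence.
\item Morita classes of irreducible chiral extensions $\cB\supset\A$.
\item Morita classes of irreducible Q-systems in $\cC$.
\item Indecomposable semisimple $\cC$-module categories, modulo equivalence.
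\item Triples of two local irreducible chiral extensions $\AL,\AR\supset\A$ and
  a unitary braided equivalence $\DHR(\AL)\to\DHR(\AR)$, modulo isomorphism.
\end{enumerate}
For $\cB_2=\cB\bulk$ and $M=\cB(L)$, the following sets are also in bijection.
\begin{enumerate}
\item[(i)] The boundary conditions of $\cB_2$.
\item[(ii)] The irreducible chiral extensions Morita equivalent to $\cB$, modulo
  unitary equivalence.
\item[(iii)] $\MDN/\Pic(\s MM)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:bulk} and \ref{lem:add}, every local irreducible extension of
$\A_2$ lies in some $\cB\bulk$, and each $\cB\bulk$ has index $\mu_\A$. So being
maximal, having index $\mu_\A$ and being of the form $\cB\bulk$ are the same
property. With Prop.~\ref{prop:key} and (B), this identifies (1), (2), (3) and
(4).

Let $\cB_+$ be a boundary condition of $\cB\bulk$ and put $\cD=\cB_+\gen$. By
(C) we have $\cB_+\subset\cD\ind$. Both have index $\mu_\A$ over $\A_+$, so they
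are equal. Hence $\cD\bulk\cong\cB\bulk$, and $\cD$ is Morita equivalent to
$\cB$ by Prop.~\ref{prop:key}. Conversely, if $\cD$ is Morita equivalent to
$\cB$, then $\cD\ind$ is a boundary condition of $\cD\bulk\cong\cB\bulk$ by
Lemma~\ref{lem:global}, and $(\cD\ind)\gen=\cD$. This identifies (i) and (ii).
Lemma~\ref{lem:morita} gives (iii).

It remains to add the two reformulations (5) and (6). The map from (4) to (5) is
injective by definition. Every indecomposable semisimple module category is the
category of modules over a connected separable algebra \cite{Os,DMNO}, and every
such algebra is isomorphic to a Q-system \cite{CGGH}, \cite[Thm.~4.13]{GYZ}. So
the map is surjective.

For (6), let $\cB_2\supset\A_2$ be local and irreducible, and put
\begin{equation}\label{eq:chiral}
  \AL(I)=\A(J)'\cap\cB_2(I\times J),\qquad
  \AR(J)=\A(I)'\cap\cB_2(I\times J).
\end{equation}
These algebras are spanned over $\A$ by the charged intertwiners of the types
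$\lambda\boxtimes\id$ and $\id\boxtimes\lambda$. By \eqref{eq:central} they
define local irreducible extensions of $\A$ which commute with each other, so
$\AL\otimes\AR\subset\cB_2$.

Now let $\AL,\AR$ be any local irreducible extensions and let
$\cB_2\supset\AL\otimes\AR$ be local. If $J_0$ is adjacent to $J$, then
$\cB_2(I\times J)$ commutes with $\AR(J_0)$, and
$\A(J)\vee\AR(J_0)\supset\AR(J)$. So $\A(J)$ and $\AR(J)$ have the same
commutant in $\cB_2(I\times J)$, and likewise on the left. Therefore $\cB_2$ is
irreducible over $\AL\otimes\AR$ exactly when it is irreducible over $\A_2$, and
it is reduced exactly when \eqref{eq:chiral} holds. The nets $\AL$ and $\AR$ are
completely rational, with $\mu_\A=[\AL:\A]^2\mu_{\AL}=[\AR:\A]^2\mu_{\AR}$
\cite{KLM,Lo}. So $\cB_2$ has index $\mu_\A$ over $\A_2$ exactly when it has
index $(\mu_{\AL}\mu_{\AR})^{1/2}$ over $\AL\otimes\AR$.
Prop.~\ref{prop:reduced} now identifies (1) and (6).
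\end{proof}

\begin{rmk}
The Q-system of $\cB\bulk$ is Rehren's by \cite[Thm.~4.1]{LR04}, hence the full
center by Prop.~\ref{prop:center}. So our bijection is the one of \cite{BKL}. As
there, (iii) bounds the number of boundary conditions by $|\MDN|$, which equals
$\sum_{\lambda\in\Delta}\dim\Hom(\alpha^+_\lambda,\alpha^-_\lambda)$ by
\cite[Cor.~6.13]{BEK}.
\end{rmk}

\end{document}
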